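\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pH}{{}^{\mathfrak p}\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The length of local cohomology modules]{The length of local cohomology modules and a decomposition theorem in large characteristic}
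\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a polynomial ring in $n$ variables over an algebraically closed field of characteristic $p>0$, and let $I$ be an ideal generated in degrees at most $d$. For $p$ large in terms of $n$ and $d$ we give an exact formula for the $\D$-module length of every $H^j_I(R)$, and hence of $R_f$, with no hypothesis on the singularities. This answers a question of Katzman--Ma--Smirnov--Zhang and Hunter--Witt in large characteristic. We show that without a bound on the degree the answer is negative for every $p$. The formula comes from a decomposition theorem with $\Fp$-coefficients in characteristic $p$, valid for almost all reductions of a complex projective morphism.
\end{abstract}

\maketitle

\section{Introduction.}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $R=k[x_1,\dots,x_n]$, and write $\D$ for its ring of differential operators. The localizations $R_f$ and the local cohomology modules $H^j_I(R)$ are $\D$-modules of finite length. Our aim is to say what this length is.

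For a prime $P\supset I$, let $R_P^{sh}$ be the strict henselization of $R_P$ and let $\Gamma_P$ be the absolute Galois group of the residue field of $R_P$. Put
$$V^i_P=\{\eta\in H^i_P(R^{sh}_P/IR^{sh}_P)\mid F(\eta)=\eta\},$$
where $F$ is the natural Frobenius action. This is a finite-dimensional representation of $\Gamma_P$ over $\Fp$. Its dimension is that of the Frobenius stable part of $H^i_P(R_P/I_P)$, see \cite[\S4]{Ly1}.

\begin{theorem}\label{length}
For all $n$ and $d$ there is a number $p_0(n,d)$ with the following property. Suppose $p>p_0(n,d)$ and $I$ is generated by polynomials of degree at most $d$. Then, for every $j$ and every prime $P\supset I$, the number of $\D$-module composition factors of $H^j_I(R)$ with support $V(P)$ equals the length of the representation $V_P^{\hgt P-j}\otimes k$. Thus
$$\length_{\D}H^j_I(R)=\sum_{P\supset I}\length_{k[\Gamma_P]}\big(V^{\hgt P-j}_P\otimes_{\Fp} k\big).$$
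The same holds for $F$-module composition factors, with $\Fp$ in place of $k$ on the right.
\end{theorem}

The length of $R_f$ is one more than that of $H^1_{(f)}(R)$, so it is determined too.

Finiteness of the length goes back to Bernstein \cite{Be} in characteristic $0$ and to B\o gvad \cite{Bo} and Lyubeznik \cite{Ly1} in characteristic $p$. Building on Bavula \cite{Bav}, Lyubeznik \cite{Ly2} found one proof for all characteristics. It yields the bound $(\deg f+1)^n$ for $R_f$ \cite{KMSZ}. Katzman, Ma, Smirnov and Zhang \cite{KMSZ} raised the problem of finding the actual length. Using Blickle's work \cite{Bl}, they solved it for $j=\hgt I$ when $R/I$ is reduced and equidimensional with an isolated non-$F$-rational point. Bitoun \cite{Bi} treated isolated hypersurface singularities.

For homogeneous $I$ with a one-dimensional non-$F$-rational locus, and again $j=\hgt I$, it is shown in \cite{KMSZ} that
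\begin{equation}\label{question}
\length_{\D}H^j_I(R)\leq\sum_{P\supset I}\dim_{\Fp}V_P^{\hgt P-j}.
\end{equation}
Whether this holds over power series rings, or for larger singular loci, is asked in \cite{KMSZ} and again by Hunter and Witt \cite[Question 2.2.3]{HW}. Theorem \ref{length} gives (\ref{question}) for all $I$ and $j$ once $p>p_0(n,d)$. Some such condition is necessary.

\begin{theorem}\label{example}
Let $q=p^r$, let $R$ be $k[x,y,z]$ or $k[[x,y,z]]$, and let $I$ be generated by $f=y^q-(xz)^{q-1}y-zx^q$. Then $H^1_I(R)$ has $\D$-module length at least $2q-1$, while $\sum_P\dim V_P^{\hgt P-1}=q+r$. In particular {\rm(\ref{question})} fails for every $q\geq3$.
\end{theorem}

Behind Theorem \ref{length} lies a geometric statement. The decomposition theorem of Beilinson, Bernstein, Deligne and Gabber \cite{BBD} concerns $\mathbb Q_\ell$-sheaves with $\ell\neq p$. The sheaves attached to local cohomology in characteristic $p$ have $\Fp$-coefficients, and for these it fails, already for an Artin--Schreier cover (see also \cite{BBK}). We prove that it holds in large characteristic, and that no smaller supports occur. The words ``almost all'' are defined in \ref{almost}; for a morphism defined over $\mathbb Q$ they exclude finitely many primes.

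\begin{theorem}\label{decomp}
Let $\pi:Y\to X$ be a projective morphism of complex quasi-projective varieties, with $Y$ smooth and irreducible. For almost all reductions $\pi_s:Y_s\to X_s$ to characteristic $p>0$, the complex $R\pi_{s*}\Fp$ is a direct sum of shifts of simple perverse $\Fp$-sheaves, each with support $\pi(Y)_s$.
\end{theorem}

This is a Frobenius-equivariant counterpart of Koll\'ar's theorems on $R\pi_*\omega_Y$ \cite{Ko1,Ko2}. For birational $\pi$ it follows from Grauert--Riemenschneider vanishing and the work of Hara \cite{Ha} and Mehta--Srinivas \cite{MS}. For smooth families, compare \cite{CHT}, where the coefficients are $\mathbb F_\ell$ with $\ell\ne p$, and \cite{DA}, where they are $p$-adic of characteristic zero. The vanishing of Frobenius stable parts is related to Hodge theory in \cite{ST} and \cite{DW}.

Theorem \ref{decomp} cannot be obtained just by spreading out, since the sheaves depend on $p$ in an essential way. For the Legendre family they are singular at the supersingular parameters. What does not depend on $p$ is a finite-dimensional space of sections that detects all $\D$-submodules (\ref{regular} and \ref{detect}). This lets us apply the characteristic zero theory to them.

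The published results we rely on are stated where they are used.

\section{Preliminaries.}

An object of finite type over $\C$ has a model over a finitely generated subring $A\subset\C$. A \emph{reduction} is a homomorphism $s:A\to k$ to an algebraically closed field of positive characteristic. The subscript $s$ denotes base change of the model along $s$.

\begin{definition}\label{almost}
A statement holds for almost all $s$ if, after $A$ is replaced by a larger finitely generated subring of $\C$, it holds for every reduction $s:A\to k$.
\end{definition}

We use freely that smoothness, irreducibility, dimensions, images of morphisms, ranks of linear maps and coherent cohomology of projective morphisms are preserved by almost all reductions.

Suppose a statement does not hold for almost all $s$. Choose a bad reduction for every $A$, and an ultrafilter on the directed set of all $A$ that contains every set $\{A'\mid A'\supset A\}$. We write $\prod$ for the corresponding ultraproduct. Then $K=\prod k$ is an algebraically closed field containing $\C$. If $S$ is a finitely generated $\C$-algebra, the map
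$$S_K=S\otimes_\C K\longrightarrow S^*=\textstyle\prod S_s$$
is faithfully flat \cite[\S1]{DS}, and $G_K\otimes_{S_K}S^*=\prod G_s$ for every finitely generated $S$-module $G$. Any module $\M$ with a model over $A$ has a natural map $\M_K\to\prod\M_s$. We refer to this construction as \emph{passing to the limit}.

From now on $\D$-modules are right modules; tensoring with $\omega$ converts left modules to right ones. For a smooth algebra $S$, let $\Lambda$ be the ring of crystalline differential operators. It is generated by $S$ and its derivations, subject to the usual commutation rules. It commutes with base change, maps to $\D$, and equals $\D$ in characteristic $0$.

A \emph{Cartier module} on a $k$-scheme of finite type is a quasi-coherent sheaf $G$ with an additive map $\kappa:G\to G$ such that $\kappa(ma^p)=\kappa(m)a$. The basic example is $\omega$ on a smooth variety, with the Cartier operator. \emph{Crystals} are coherent Cartier modules modulo those on which $\kappa$ is nilpotent.

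Let $S$ be smooth over $k$. A Cartier structure on $G$ is the same as a linear map $G\to F^!G=\Hom_S(F_*S,G)$, namely $m\mapsto(a\mapsto\kappa(ma))$. We call $G$ \emph{unit} if this map is bijective. The module $G^\infty=\varinjlim F^{e!}G$ is unit, and we write $\iota:G\to G^\infty$ for the natural map. Every $m\in G^\infty$ satisfies $\kappa^e(mS)\subset\iota(G)$ for $e\gg0$. The ring $\D$ is the union of the rings $\D^{(e)}=\End_{S}(F^e_*S)$. It acts on a unit module $M=\Hom_S(F^e_*S,M)$ by composition, so that
\begin{equation}\label{action}
\kappa^e((m\delta)a)=\kappa^e(m\,\delta(a))\qquad(m\in M,\ a\in S,\ \delta\in\D^{(e)}).
\end{equation}
The following is a form of Frobenius descent.

\begin{proposition}\label{descent}
Let $N$ be a $\D$-submodule of a unit module $M$. Then $\kappa^e(N)$ is a $\D$-submodule, and $m\in M$ lies in $N$ if and only if $\kappa^e(mS)\subset\kappa^e(N)$. In particular $\kappa^e(mS)\neq0$ if $m\ne0$.
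\end{proposition}

\emph{Proof.} The module $F^e_*S$ is finitely generated and projective, and $S\to F^e_*S$ splits. By Morita theory the $\D^{(e)}$-submodules of $F^{e!}M$ are the modules $F^{e!}N_e$ with $N_e$ an $S$-submodule of $M$, and $N_e$ is recovered by applying $\kappa^e$. This gives the criterion for membership. Since $N=F^{(e+e')!}N_{e+e'}$, we have $N_e=F^{e'!}N_{e+e'}$. So $N_e$ is stable under $\D^{(e')}$ for all $e'$. \qed

\begin{proposition}\label{known}
Let $X$ be a quasi-projective $k$-scheme.

(a) Crystals on $X$ have finite length. For smooth $X$, the exact functor $G\mapsto G^\infty\otimes\omega^{-1}$ identifies them with the $F$-finite $F$-modules, and the $\D$-actions agree. We have $\Ext^j_R(R/I,\omega_R)^\infty=H^j_I(\omega_R)$.

(b) The bounded derived category of crystals is anti-equivalent to $D^b_c(X,\Fp)$. Crystals correspond to perverse sheaves, and the dualizing complex corresponds to $\Fp$. The anti-equivalence commutes with proper direct images and with restriction to open sets.

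(c) Direct image along a closed immersion $Z\to X$ identifies crystals on $Z$ with crystals on $X$ supported in $Z$. If $Z$ and $X$ are smooth, it also preserves the lattice of $\D$-submodules of the associated unit module.

(d) Let $X$ be smooth and connected and let $G$ be a coherent Cartier module. On some dense open set $U$ the map $\iota$ is surjective and $G^\infty=\omega_U\otimes\V^\vee$, where $\V$ is an $\Fp$-local system. Subcrystals of $G|_U$ correspond to $\pi_1(U)$-subrepresentations of $\V^\vee$, and $\D$-submodules of $G^\infty|_U$ to subrepresentations of $\V^\vee\otimes k$.
\end{proposition}

\emph{Proof.} For (a) see \cite{BB} and \cite{Ly1}. Part (b) is the correspondence of Emerton and Kisin \cite{EK}, in the form proved by Baudin \cite{Bau}. Part (c) is Kashiwara's equivalence \cite{Bau,Haa}.

In (d), the coherent sheaves $\iota(G)\subset F^!\iota(G)$ have the same rank. So they agree on a dense open set, where $G^\infty=\iota(G)$. Coherent unit modules correspond to local systems \cite{EK}. On a connected Galois cover trivializing $\V$, the $\D$-module $\omega$ is simple with endomorphism ring $k$. There the $\D$-submodules of $\omega\otimes\V^\vee$ correspond to subspaces of $\V^\vee\otimes k$, and the Galois-stable ones descend. \qed

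\medskip

The next argument is due to Schwede \cite{Sc}; compare the degree bounds of \cite{BMS}.

\begin{proposition}\label{regular}
Let $G$ be a coherent Cartier module on $\PP^n_k$ and let $J\subset G$ be a coherent subsheaf. For $e\gg0$ the sheaf $\kappa^e(J)(n+1)$ is generated by global sections.
\end{proposition}

\emph{Proof.} For $1\leq i\leq n$ and $e\gg0$, Serre vanishing gives
$$H^i\big((F^e_*J)(n+1-i)\big)=H^i\big(J(p^e(n+1-i))\big)=0.$$
So $(F^e_*J)(n+1)$ is $0$-regular, hence globally generated. The sheaf in question is a quotient of it. \qed

\medskip

Put $B=H^0(\PP^n,G(n+1))$. On a standard affine chart we regard elements of $B$ as sections of $G$. Coherent subsheaves extend from open sets. Hence, for any coherent subsheaf $J$ of $G$ over an open subset of the chart, $\kappa^e(J)$ is generated by elements of $B$ for $e\gg0$.

\begin{corollary}\label{detect}
Let $\Spec S$ be a standard chart, and let $G$ also denote the module of sections over it. Let $N'\subset N$ be $\D$-submodules of $G^\infty$ and let $P$ be an associated prime of $N/N'$. There are $t\geq0$ and submodules $J'\subset J\subset G$, generated by elements of $B$, such that $\iota(J)\subset\kappa^tN$ and both $J/J'$ and the image of $J$ in $\kappa^tN/\kappa^tN'$ have annihilator $P$.
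\end{corollary}

\emph{Proof.} Choose $m\in N$ whose class has annihilator $P$. By \ref{descent}, an element $a\in S$ sends $\kappa^t(mS)$ into $\kappa^tN'$ exactly when $ma^{p^t}\in N'$, that is, when $a\in P$. This holds for every $t$.

Choose $e_0$ and $J_0\subset G$ with $\iota(J_0)=\kappa^{e_0}(mS)$. For $e\gg0$ the modules $J=\kappa^e(J_0)$ and $J'=\kappa^e(J_0P)$ are generated by elements of $B$. With $t=e+e_0$ we have $\iota(J)=\kappa^t(mS)$ and $\iota(J')\subset\kappa^tN'$. So $J/J'$ maps onto a module with annihilator $P$. Finally, $JP=\kappa^e(J_0P^{[p^e]})\subset J'$. \qed

\section{Proof of Theorem \ref{decomp}}

Let $Y$ be a smooth irreducible complex projective variety, let $\pi:Y\to\PP^n$ be a morphism, and let $Z=\pi(Y)$. Fix $i$ and put
$$G=R^i\pi_*\omega_Y,\qquad B=H^0(\PP^n,G(n+1)).$$
For almost all $s$ we have $G_s=R^i\pi_{s*}\omega_{Y_s}$, which is a Cartier module, and $B_s=H^0(\PP^n_k,G_s(n+1))$. We treat supports first, then semisimplicity, and then the splitting.

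\begin{proposition}\label{pure}
For almost all $s$, every non-zero $\D$-module subquotient of $G_s^\infty$ has support $Z_s$.
\end{proposition}

\emph{Proof.} We work on a standard chart $\Spec S$ meeting $Z$, with coordinates $x_1,\dots,x_n$. Let $Q\subset S$ be the prime ideal of $Z$ and let $u=\dim Y$. The direct image $\M=\mathcal H^i\pi_+\omega_Y$ is the $i$-th hypercohomology, over the preimage of the chart, of the complex of right $\Lambda$-modules
$$\Omega_Y^{u+\bullet}\otimes_S\Lambda,\qquad d(\eta\otimes\delta)=d\eta\otimes\delta+\sum_\nu(dx_\nu\wedge\eta)\otimes\partial_\nu\delta.$$
A \v Cech complex over $A$ provides a model of $\M$. The map $\eta\mapsto\eta\otimes1$ in degree $0$ induces a map $G\to\M$.

By Saito's theorems \cite{Sa1,Sa2}, $\M$ is a semisimple $\D$-module, and $G$, its lowest Hodge piece, lies in the summand with strict support $Z$. Hence the submodule $\M'$ generated by $G$ is a finite direct sum of simple modules with support $Z$. These have endomorphism ring $\C$, so they remain simple over any field $K\supset\C$. A simple $\D$-module has only one associated prime. Thus $QS_K$ is the only associated prime of any non-zero subquotient of $\M'_K$.

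In characteristic $p$, define a map on the degree $0$ term of the complex by
$$\eta\otimes\delta\longmapsto\big(a\mapsto\kappa(\delta(a)\eta)\big)\in\Hom_{S_s}(F_*S_s,\omega_{Y_s}).$$
It is $\Lambda$-linear. It sends a boundary $d(\eta\otimes\delta)$ to the map $a\mapsto\kappa(d(\delta(a)\eta))$, which is zero because $\kappa$ kills exact forms. As $F_*S_s$ is projective, on cohomology we get a $\Lambda$-linear map $\M_s\to F^!G_s\to G_s^\infty$. Its composite with $G_s\to\M_s$ is $\iota$.

Suppose the proposition fails on our chart. For each bad $s$ there are $\D$-submodules $N'_s\subset N_s$ of $G_s^\infty$ and an associated prime $P_s\ne Q_s$ of $N_s/N'_s$. Choose $t$ and $J'_s\subset J_s$ as in \ref{detect}, and rename $\kappa^tN_s$, $\kappa^tN'_s$ as $N_s$, $N'_s$.

Pass to the limit. Let $\mathcal N'\subset\mathcal N$ be the preimages of $\prod N'_s$ and $\prod N_s$ under $\M'_K\to\prod G_s^\infty$. They are stable under $\Lambda_K$, which is $\D_K$. Each of $J_s$, $J'_s$ is generated by at most $\dim B$ elements of $B_s$, and $\prod B_s=B_K$. So there are submodules $J,J'\subset G_K$ with $JS^*=\prod J_s$ and $J'S^*=\prod J'_s$.

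The image of $J$ in $\mathcal N/\mathcal N'$ is finitely generated, and its annihilator is the prime ideal $S_K\cap\prod P_s$. This prime is therefore associated to $\mathcal N/\mathcal N'$, so it is $QS_K$. On the other hand, flatness gives
$$\textstyle\prod P_s=(J'S^*:JS^*)=(J':J)S^*.$$
An extended ideal is the extension of its contraction, so $\prod P_s=QS^*=\prod Q_s$. This contradicts $P_s\neq Q_s$. \qed

\medskip

We turn to semisimplicity. Change notation, and let $U=\Spec S$ be a smooth dense affine open subset of $Z$. We take it inside a standard chart, with \'etale coordinates, and so small that $Y_U\to U$ is smooth, say of relative dimension $c$. The coordinates trivialize $\omega_U$. We use this to identify left with right $\Lambda$-modules, and $F^*$ with $F^!$.

Let $H=H^{c+i}_{dR}(Y_U/U)$, with its Gauss--Manin connection and Hodge filtration $\Fil^\bullet$. On $U$ we have $G=\Fil^cH$, and $\Fil^{c+1}H=0$. By regularity and Deligne's theorem \cite[4.2.6]{De2}, $H$ is a semisimple $\Lambda$-module. So $\E=\End_\Lambda(H)$ is a product of matrix algebras over $\C$. For almost all $s$ the algebra $\E_s$ is a product of matrix algebras over $k$, and it acts on $H_s$.

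For almost all $s$ the Hodge cohomology of $(Y_U)_s/U_s$ is locally free and the Hodge spectral sequence degenerates. Under these conditions de Rham cohomology has an increasing \emph{conjugate filtration} $\Con_\bullet$ by horizontal subbundles, and the Cartier isomorphism gives horizontal isomorphisms
\begin{equation}\label{cartier}
\gr^{\Con}_aH_s\cong F^*\gr^a_{\Fil}H_s.
\end{equation}
These are compatible with pullback, base change, the K\"unneth formula and Poincar\'e duality; see \cite[\S\S2--3]{Ka} and \cite[\S9]{PWZ}. The case $a=c$ gives a $\Lambda$-linear surjection
$$\psi:H_s\to F^*G_s=F^!G_s.$$
Its restriction to $G_s$ is the relative Cartier operator. The Cartier operator of $(Y_U)_s$ is the relative one followed by that of $U_s$. So $\psi|_{G_s}$ is the structure map of the Cartier module $G_s$.

\begin{definition}
A submodule of $H_s$ is elementary if it has the form $\varepsilon H_s$ with $\varepsilon$ a primitive idempotent of $\E_s$.
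\end{definition}

\begin{lemma}\label{elementary}
For almost all $s$, every elementary $L\subset H_s$ has the following properties.

(a) Every non-zero element of $L$ that comes from $B_s$ generates $L$ over $\Lambda$.

(b) There is an elementary $L'$ with $\psi(L)\subset F^*(L'\cap G_s)$.
\end{lemma}

\emph{Proof.} (a) If not, pass to the limit. We get a primitive idempotent $\varepsilon\in\E_K$ and an element $b\in B_K$ whose image in $H_K$ is non-zero and lies in $\varepsilon H_K$. The module $\varepsilon H_K$ is simple. So if $h_1,\dots,h_v$ generate $H$ over $S$, there are operators $\delta_\nu\in\Lambda_K$ with $\varepsilon h_\nu=b\delta_\nu$. These finitely many equations hold for some bad $s$, a contradiction.

(b) We first compare the two filtrations on $\E_s$. Let $W$ be a smooth projective compactification of $Y_U\times_UY_U$. Let $T=H^{2c}_{dR}(W)$, with the indices of its filtrations lowered by $c$. Restriction, the K\"unneth formula and Poincar\'e duality give a horizontal map
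$$\theta:T\otimes S\to\End_S(H).$$
By the global invariant cycle theorem \cite[4.1.1]{De2}, $\theta(T)=\E$. At each point of $U$ the map $\theta$ is a morphism of Hodge structures. Hence $\theta$ and $\gr_{\Fil}\theta$ both have rank $\dim\E$. Moreover $\E$ has a Hodge decomposition compatible with multiplication, so $\gr_{\Fil}\E$ is a semisimple algebra. The ranks and the semisimplicity persist for almost all $s$.

By (\ref{cartier}) and its analogue for $W_s$, we have $\gr^{\Con}\theta_s=F^*\gr_{\Fil}\theta_s$. This has the same rank as $\theta_s$. So over the function field of $U_s$ the map $\theta_s$ is strict for the conjugate filtrations. Put $\Con_a\E_s=\theta_s(\Con_aT_s)$. By strictness this filtration is induced from that of $\End(H_s)$, and so it is multiplicative. Also $\gr^{\Con}\E_s$ is the image of $\gr^{\Con}T_s$ in $F^*\gr_{\Fil}\End(H_s)$. As $k$ is perfect, it follows that
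$$\gr_{\Fil}\E_s\longrightarrow\gr^{\Con}\E_s,\qquad\alpha\mapsto F^*\alpha,$$
is an isomorphism of graded rings. In particular $\gr^{\Con}\E_s$ is semisimple.

Next we show that $L=\varepsilon H_s$ for an idempotent $\varepsilon\in\Con_0\E_s$ whose class is primitive in $\gr^{\Con}\E_s$. A finite-dimensional $\mathbb Z$-graded semisimple $k$-algebra is a product of endomorphism algebras of graded vector spaces. So $\gr^{\Con}\E_s$ has a complete set of orthogonal primitive idempotents $\bar\varepsilon_a$ of degree $0$. There are integers $w_a$ such that $\bar\varepsilon_a(\gr^{\Con}\E_s)\bar\varepsilon_b$ is zero or a line in degree $w_a-w_b$. The ideal $\Con_{-1}\E_s$ of $\Con_0\E_s$ is nilpotent, so the $\bar\varepsilon_a$ lift to a complete set of orthogonal idempotents $\varepsilon_a\in\Con_0\E_s$. Then $\varepsilon_a\E_s\varepsilon_b$ has dimension at most one and lies in $\Con_{w_a-w_b}\E_s$. In particular each $\varepsilon_a$ is primitive in $\E_s$.

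The idempotent defining $L$ has image a line $kv$ in one simple $\E_s$-module and kills the others, and $L$ depends only on this line. Among the indices $a$ with $\varepsilon_av\neq0$ choose $b$ with $w_b$ maximal. For each other such $a$ there is $y_a\in\varepsilon_a\E_s\varepsilon_b\subset\Con_0\E_s$ with $y_a\varepsilon_bv=\varepsilon_av$. Put $y=1+\sum y_a$. Then $(y-1)^2=0$, so $y$ is a unit of $\Con_0\E_s$, and $y\varepsilon_bv=v$. The idempotent $\varepsilon=y\varepsilon_by^{-1}$ has the required properties.

The class of $\varepsilon$ is $F^*\alpha$ for a primitive idempotent $\alpha$ of $\gr_{\Fil}\E_s$ of degree $0$. Therefore $\psi(L)=F^*(\alpha G_s)$. Lift $\alpha$ to an idempotent $\varepsilon'\in\Fil^0\E_s$. It is primitive in $\E_s$, because the associated graded space of $\varepsilon'\E_s\varepsilon'$ is a line. Since $\alpha G_s=\varepsilon'G_s$, we can take $L'=\varepsilon'H_s$. \qed

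\begin{proposition}\label{semisimple}
For almost all $s$ the crystal $G_s$ on $\PP^n_k$ is semisimple.
\end{proposition}

\emph{Proof.} Let $M$ be the unit module on $U_s$ associated with $G_s|_{U_s}$. Let $\rho:H_s\to M$ be $\psi$ followed by $F^!G_s\to M$. It is $\Lambda$-linear and extends $\iota$. We claim that $\rho(L)\D$ is simple or zero for each elementary $L$.

Let $J_1\subset G_s$ be the image of $\psi(L)$ under evaluation at $1$, and put $J_{e+1}=\kappa(J_e)$. Then $\kappa^e\rho(L)=\iota(J_e)$. By \ref{elementary}(b) and induction, $J_e$ lies in an elementary submodule $L_e$.

Let $N$ be a $\D$-submodule of $\rho(L)\D$ containing some $m\neq0$. By (\ref{action}) there is $e_0\geq1$ with $\kappa^{e_0}(mS_s)\subset\iota(J_{e_0})$. Choose $J\subset J_{e_0}$ with $\iota(J)=\kappa^{e_0}(mS_s)$. By \ref{regular} there is $e$ such that $\kappa^e(J)$ is generated by elements of $B_s$. Put $t=e+e_0$. The image of $\kappa^e(J)$ in $M$ is $\kappa^t(mS_s)\ne0$. So one of these generators $b$ is non-zero, lies in $L_t$, and satisfies $\rho(b)\in\kappa^tN$. As $\kappa^tN$ is a $\D$-submodule, \ref{elementary}(a) gives $\rho(L_t)\subset\kappa^tN$. Hence
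$$\kappa^t\rho(L)=\iota(J_t)\subset\kappa^tN,$$
and $\rho(L)\subset N$ by \ref{descent}. This proves the claim.

Choose a dense open $U'\subset U_s$ and a local system $\V$ as in \ref{known}(d). The module $H_s$ is a sum of elementary submodules, and $\rho$ is surjective on $U'$. So $M|_{U'}$ is a semisimple $\D$-module. Thus $\V\otimes k$ is semisimple, hence so is $\V$, and so is the crystal $G_s|_{U'}$.

Now let $N$ be a subcrystal of $G_s$. Choose a Cartier submodule of $G_s|_{U'}$ representing a complement to $N|_{U'}$. The sections of $G_s$ whose restrictions lie in it form a coherent Cartier submodule $N'$. The crystals $N\cap N'$ and $G_s/(N+N')$ vanish on $U'$, so they vanish by \ref{pure}. \qed

\medskip

The splitting follows by an induction on hypersurface sections, an idea taken from Koll\'ar \cite{Ko2}.

\begin{corollary}\label{split}
For almost all $s$ we have $R\pi_{s*}\omega_{Y_s}\cong\bigoplus_iR^i\pi_{s*}\omega_{Y_s}[-i]$ in the derived category of crystals.
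\end{corollary}

\emph{Proof.} We use induction on $\dim Y$; there is nothing to prove for a point. Choose a smooth divisor $Y'\subset Y$ so ample that $R^i\pi_*\omega_Y(Y')=0$ for $i>0$. This persists for almost all $s$, and we drop the subscript $s$. The residue sequence
$$0\to\omega_Y\to\omega_Y(Y')\to\omega_{Y'}\to0$$
is a sequence of Cartier modules. It gives a morphism $R\pi_*\omega_{Y'}[-1]\to R\pi_*\omega_Y$ that is surjective on cohomology in each degree $i\geq1$. These surjections split, by \ref{semisimple} applied to the components of $Y'$. Using the induction hypothesis for these components, we obtain morphisms
$$R^i\pi_*\omega_Y[-i]\to R^{i-1}\pi_*\omega_{Y'}[-i]\to R\pi_*\omega_{Y'}[-1]\to R\pi_*\omega_Y$$
inducing the identity on the $i$-th cohomology. Their sum with the natural map $\pi_*\omega_Y\to R\pi_*\omega_Y$ is an isomorphism. \qed

\medskip

Now let $\pi:Y\to X$ be as in Theorem \ref{decomp}. Embed $X$ as a closed subvariety of an open set $X'\subset\PP^n$. Extend $\pi$ to $\bar\pi:\bar Y\to\PP^n$, where $\bar Y$ is a smooth projective compactification of $Y$. Since $\pi$ is proper, $\bar\pi^{-1}(X')=Y$. By \ref{known}(b), the statements \ref{pure}, \ref{semisimple} and \ref{split} together give the theorem for $\bar\pi$. The restriction of a simple perverse sheaf to an open set is simple or zero, so Theorem \ref{decomp} follows. \qed

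\section{Proof of Theorem \ref{length}}

The main point is that the composition factors can be arranged by dimension, with the largest supports at the bottom.

\begin{proposition}\label{filtration}
Let $I$ be an ideal of $\C[x_1,\dots,x_n]$. For almost all $s$, each $M=H^j_{I_s}(\omega_R)$ has a filtration by unit submodules
$$M=M^0\supset M^1\supset\dots\supset M^{n+1}=0$$
such that all $\D$-module composition factors of $M^r/M^{r+1}$ have support of dimension $r$.
\end{proposition}

\emph{Proof.} Let $X=V(I)\subset\mathbb A^n$. By resolution of singularities there is an $(n+1)$-truncated proper hypercovering $\pi_m:Y_m\to X$, with each $Y_m$ smooth and projective over $X$ \cite[6.2]{De3}. For almost all $s$ its reduction is again a truncated proper hypercovering. We may also assume that \ref{pure} holds, for all $i$, for a compactification of each connected component of each $Y_m$. We drop the subscript $s$.

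Call a perverse sheaf on $X$ \emph{$r$-pure} if all $\D$-module composition factors of the corresponding unit module on $\mathbb A^n$ have support of dimension $r$. This class is closed under subquotients and extensions. By \ref{pure}, if $W$ is a component of $Y_m$ whose image has dimension $r$, the perverse cohomology sheaves of $R(\pi_m|_W)_*\Fp$ are $r$-pure.

Extend $Y_\bullet$ to a full hypercovering by taking its coskeleton, and let $\mathcal I$ be an injective resolution of $\Fp$ on it. By proper cohomological descent, which holds for all torsion sheaves \cite[Exp.~V$^{\rm bis}$]{SGA}, the total complex of $(\pi_{m*}\mathcal I_m)_m$ is quasi-isomorphic to $\Fp$. Let $\K$ be its quotient by the columns $m>n+1$. The discarded part lies in degrees $\geq n+2$, hence also in perverse degrees $\geq n+2$. So $\pH^i(\K)=\pH^i(\Fp)$ for $i\leq n$.

Each column of $\K$ is a direct sum over the components of $Y_m$. Let $\K_r$ be the part contributed by the components whose image in $X$ has dimension at most $r$. If a face map sends a component $W'$ into $W$, the image of $W'$ in $X$ lies in that of $W$. So $\K_r$ is a subcomplex. Filtering $\K_r/\K_{r-1}$ by columns shows that its perverse cohomology is $r$-pure. The connecting maps
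$$\pH^{i-1}(\K_r/\K_{r-1})\to\pH^i(\K_{r-1})$$
vanish, since source and target have no composition factor in common. Hence the $\pH^i(\K_r)$ form an increasing filtration of $\pH^i(\K)$ with $r$-pure quotients.

The dualizing complex of $X$ is $R\Hom_R(R/I,\omega_R)[n]$. So by \ref{known}(a) and (b), $M$ corresponds to $\pH^{n-j}(\Fp)$. The anti-equivalence turns our increasing filtration into the required decreasing one. \qed

\medskip

It remains to identify the pieces. Let $P\subset R$ be a prime of height $h$, let $R'=R_P^{sh}$, and let $E=H^h_P(\omega_R\otimes R')$. This is a unit Cartier module over $R'$ and an injective hull of the residue field. For a coherent Cartier module $G$ over $R$, let $V_P(G)$ be the group of Cartier module homomorphisms $G\otimes R'\to E$. It is a left exact contravariant functor of the crystal of $G$, with an action of $\Gamma_P$.

The Matlis dual $\Hom_{R'}(G\otimes R',E)$ has a Frobenius action. It sends $\varphi$ to the composite of the structure map of $G\otimes R'$, the map $F^!\varphi$, and the isomorphism $F^!E\cong E$. Its fixed vectors form $V_P(G)$. Local duality is compatible with Frobenius \cite[\S4]{Ly1}, \cite{Bau}, so
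\begin{equation}\label{duality}
V_P\big(\Ext^j_R(R/I,\omega_R)\big)=V_P^{h-j}.
\end{equation}

\begin{lemma}\label{local}
(a) If no composition factor of the crystal $G$ has support $V(P)$, then $V_P(G)=0$.

(b) Suppose no prime properly contained in $P$ is in the support of the crystal $G$. Then the number of its composition factors with support $V(P)$ is the length of $V_P(G)$ over $\Fp[\Gamma_P]$. The number of $\D$-module composition factors of $G^\infty$ with support $V(P)$ is the length of $V_P(G)\otimes k$ over $k[\Gamma_P]$.
\end{lemma}

\emph{Proof.} (a) Let $0\ne\varphi\in V_P(G)$. The quotient $\varphi(G)$ of $G$ is killed by a power of $P$. If $0\ne m\in\varphi(G)$, then $\kappa^e(mR)R'=\kappa^e(mR')\neq0$ for all $e$, because $E$ is unit. So $\varphi(G)_P$ is not nilpotent. Hence some composition factor of $\varphi(G)$ has support $V(P)$.

(b) We may assume $P$ is in the support, and we may shrink $\Spec R$ around $P$. By \ref{known}(c) and (d) we reduce to the case $G=\omega_Z\otimes\V^\vee$, where $Z=V(P)$ is smooth and $\V$ is a local system. A map $G\otimes R'\to E$ lands in the socle $\omega_Z\otimes R'$ of $E$, whose ring of Cartier endomorphisms is $\Fp$. So $V_P(G)$ is the geometric generic stalk of $\V$. Since $\Gamma_P\to\pi_1(Z)$ is surjective, both claims follow from \ref{known}(c) and (d). \qed

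\medskip

Suppose $M=H^j_I(\omega_R)$ has a filtration as in \ref{filtration}, and let $r=\dim R/P$. Regard its terms as crystals. The quotient $M/M^r$ vanishes at $P$, and $V_P(M^{r+1})=0$ by \ref{local}(a). Left exactness and (\ref{duality}) give
$$V_P^{h-j}=V_P(M)=V_P(M^r)=V_P(M^r/M^{r+1}).$$
All composition factors of $M$ with support $V(P)$ occur in $M^r/M^{r+1}$, to which \ref{local}(b) applies. So the conclusions of Theorem \ref{length} hold for almost all reductions of any complex ideal.

Finally we make the bound uniform. An ideal generated in degrees at most $d$ is generated by $\binom{n+d}{n}$ polynomials of degree at most $d$. Such tuples are parametrized by an affine space over $\mathbb Z$. Let $\Sigma$ be the set of its points that underlie a geometric point of positive characteristic at which the conclusions fail. Suppose $\Sigma$ has points of infinitely many characteristics. Then its closure has an irreducible component $\Spec A$, with $A$ a domain of characteristic $0$, in which the points of $\Sigma$ are dense.

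Embed $A$ in $\C$. By what we have shown, there is a finitely generated ring $A'$ with $A\subset A'\subset\C$ such that the conclusions hold for all reductions of $A'$. By Chevalley's theorem, every geometric point of some dense open subset of $\Spec A$ lifts to $\Spec A'$. This open set misses $\Sigma$, a contradiction. Theorem \ref{length} is proved. \qed

\section{Proof of Theorem \ref{example}}

First let $R=k[x,y,z]$ and $X=\Spec R/(f)$. The polynomial $f$ is Eisenstein at $z$, so $X$ is integral. Let $C$ be the smooth curve $t^q-z^{q-1}t-z=0$. The additive group $\Gamma=\mathbb F_q$ acts on it by $t\mapsto t+\gamma z$. This makes $C$ a Galois cover of the $z$-line, \'etale over $z\neq0$ and totally ramified over $z=0$. The map
$$\nu:\mathbb A^1\times C\to X,\qquad(x,t,z)\mapsto(x,tx,z),$$
is finite. It is an isomorphism away from the $z$-axis $L$, and the reduced preimage of $L$ is $C$. So there is an exact sequence
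\begin{equation}\label{normalization}
0\to\Fp\to\nu_*\Fp\to u_!\V\to0,
\end{equation}
where $u:L\setminus\{0\}\to X$ is the inclusion and $\V$ is the local system $\Fp[\Gamma]/\Fp$.

As $\Gamma$ is a $p$-group, $\V$ is an iterated extension of $q-1$ constant sheaves of rank one. In the Grothendieck group we get
$$\big[(\Fp)_X[2]\big]=\big[\nu_*\Fp[2]\big]+(q-1)\big[(\Fp)_L[1]\big]+(q-1)\big[(\Fp)_{\{0\}}\big].$$
All four complexes are perverse and have the origin in their support. The one on the left corresponds to $H^1_I(R)$. So this $F$-module has at least $2q-1$ composition factors whose support contains the origin. Its $\D$-module length is therefore at least $2q-1$, both before and after completion.

Now let $P\in X$ and $a=\hgt P-1=\dim\mathcal O_{X,P}$. Since $X$ is Cohen--Macaulay, the Artin--Schreier sequence identifies $V_P^a$ with the \'etale local cohomology $H^a_P(\Fp)$ of the strict henselization. The generic point contributes dimension $1$.

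Let $a\geq1$. On the top local cohomology of a regular local ring of positive dimension, $F-1$ is injective. Hence $H^{a-1}_P(\nu_*\Fp)=H^a_P(\nu_*\Fp)=0$, and (\ref{normalization}) gives $V_P^a=H^{a-1}_P(u_!\V)$. This has dimension $q-1$ at the generic point of $L$. At the origin it is
$$(\Fp[\Gamma]/\Fp)^\Gamma=H^1(\Gamma,\Fp),$$
of dimension $r$. At all other points it is zero. The total is $q+r$. The same calculation applies to $k[[x,y,z]]/(f)$, which is again a domain. \qed

\section{Some open problems}

1. Our proof gives no value for $p_0(n,d)$. Theorem \ref{example} shows that $p_0(3,d)$ grows at least linearly in $d$. Is there a bound that is polynomial in $d$ for fixed $n$?

\medskip

2. A simple $\D$-module need not stay simple after completion \cite{KMSZ}. Does the formula of Theorem \ref{length} hold over $k[[x_1,\dots,x_n]]$ when $I$ is generated by polynomials of degree at most $d$ and $p$ is large?

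\medskip

3. Lyubeznik \cite{Ly2} asks for a characteristic-free proof that $k[[x_1,\dots,x_n]]_f$ has finite length. We have not found one. A concrete test of how far the characteristic matters is the following question. For a fixed $f\in\mathbb Z[[x_1,\dots,x_n]]$, is the length of $\overline{\mathbb F}_p[[x_1,\dots,x_n]]_f$ bounded as $p$ varies?

\end{document}
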